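\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\w}{\mathrm w}
\DeclareMathOperator{\Var}{Var}

\title{Limit Laws for the Largest Components Across the Phase Transition of Preferential Attachment Without Vertex Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pittel's graph process on $[n]$, each new edge $uv$ is chosen with probability proportional to $(d_u+\alpha)(d_v+\alpha)$, and a giant component appears after about $m_c=\frac{\alpha n}{2(\alpha+1)}$ steps. We find the limiting laws of the largest component sizes $L_1\ge L_2\ge\cdots$ for every sequence $\alpha=\alpha(n)>0$ and every $m\to\infty$ with $m=O(m_c)$. Put $\eps=|m/m_c-1|$. When $\eps^3m\to\infty$, the largest nongiant sizes are close in total variation to the top points of an explicit Poisson process, and the giant, if present, is asymptotically normal. In the remaining window, Aldous's limit holds. In particular, if $\eps\to0$ and $\eps^3m_c\to\infty$, then the subcritical $L_1$ and the supercritical $L_2$ both equal
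\[
(1+o_p(1))\frac{2(\alpha+2)}{\alpha+1}\,\eps^{-2}\log(\eps^3m_c)
\]
and have Gumbel fluctuations. This sharpens a theorem of Chen, removes its hypothesis on $\alpha$, and proves the formula for $L_2$ that Chen proposed. We also show that the subcritical formula holds at all times simultaneously, and that the fluctuations around it converge to a stationary max-stable process.
\end{abstract}

\section{Introduction}

For the Erd\H{o}s--R\'enyi graph, the largest components are known in distribution at every stage of the phase transition. Below the critical window they are trees whose sizes obey a Poisson extreme value law. Inside the window they are described by Brownian excursions. Above it there is a Gaussian giant, and the other components resemble those of a subcritical graph \cite{ER,Bollobas,Luczak,Aldous,PW}.

Parts of this description have been established for models with dependent edges. For the configuration model, Riordan \cite{Riordan} found the limit law of the largest component in all three regimes when the degrees are bounded. Results for unbounded degrees include the critical window \cite{DHLS}, normality of a linear size giant \cite{BaRo}, and sharp subcritical upper bounds \cite{CP}. For the Bohman--Frieze process at distance $\eps$ from criticality, Kang and Riordan \cite{KR} recently obtained Gumbel laws for the subcritical largest component when $\eps\gg n^{-1/4}\sqrt{\log n}$, and for the supercritical second largest component when $\eps^6n\to\infty$.

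We consider the process $(G^\alpha_{n,m})_{m\ge0}$ of Pittel \cite{Pittel}, with parameter $\alpha>0$. The graph $G^\alpha_{n,0}$ has vertex set $[n]$ and no edges. Each step joins two distinct nonadjacent vertices $u,v$, selected with probability proportional to $(d_u+\alpha)(d_v+\alpha)$, where $d_u,d_v$ are their present degrees. Let $L_j=L_j(m)$ be the number of vertices in the $j$th largest component after $m$ steps. Throughout, we use the parameters
\[
\beta=\frac1{\alpha+1},\qquad \kappa=1+\beta,\qquad N=2m_c=\frac{\alpha n}{\alpha+1},\qquad t=\frac m{m_c},\qquad \eps=|t-1|.
\]
Pittel located the transition at $t=1$ for fixed $\alpha$. Janson and Warnke \cite{JW} proved a law of large numbers for the giant, together with $L_2=o_p(L_1)$, when $t>1$, $\eps^3n\to\infty$ and $\alpha\to a\in(0,\infty]$. The matching subcritical result is due to Chen.

\begin{theorem}[Chen \cite{Chen}]\label{thm:chen}
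If $\alpha\to a\in(0,\infty]$, $t<1$, $\eps\to0$ and $\eps^3n\to\infty$, then
\[
L_1=(1+o_p(1))\,2\kappa\,\eps^{-2}\log(\eps^3n).
\]
\end{theorem}

Chen also discussed fixed $\eps$ and, in connection with Problem~5.4 of \cite{JW}, proposed the same formula for the supercritical $L_2$. These results do not identify the fluctuations, and they exclude $\alpha\to0$, where the preference is strongest and almost all vertices are still isolated at the transition.

We determine the limit laws throughout the transition, with no assumption on $\alpha$. For $k\ge2$ let
\begin{equation}\label{eq:lambda}
\lambda_k=\lambda_k(N,t)=\frac{Nt^{k-1}}{k!}\,(1+\beta t)^{2-(\alpha+2)k}\prod_{i=0}^{k-3}(k+i\beta).
\end{equation}
Place an independent $\mathrm{Poisson}(\lambda_k)$ number of points at each $k\ge2$. List the points as $\Pi_1\ge\Pi_2\ge\cdots$, and complete the list with ones. Put $h(u)=t-(u^{-\beta}-1)/\beta$. For $t>1$, let $q$ be the unique solution of $h(q)=tq$ in $(0,1)$, and define
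\begin{gather}
\rho=\frac{1-q^{1-\beta}}{1-\beta},\qquad t_*=tq^{1+\beta},\notag\\
\sigma^2=\frac{q^2}{(1-t_*)^2}\int_q^1\Bigl[h(u)-tu+\frac{t(2q-u)^2}{u}+\beta u^\beta\bigl(h(u)-2tq\bigr)^2\Bigr]\frac{du}{u^2}.\label{eq:sigma}
\end{gather}
As $t\downarrow1$, one has $\rho\sim2\eps/\kappa$ and $\sigma^2\sim2/\eps$. Finally, let $\gamma_1(\chi)\ge\gamma_2(\chi)\ge\cdots$ be the lengths of the excursions of $B(z)+\chi z-z^2/2$ above its running minimum, where $B$ is a standard Brownian motion \cite{Aldous}.

\begin{theorem}\label{thm:main}
Let $\alpha=\alpha(n)>0$ be arbitrary, let $m\to\infty$ with $m=O(m_c)$, and fix $j\ge1$.
\begin{enumerate}
\item[\textup{(i)}] If $t<1$ and $\eps^3m\to\infty$, then
\[
\dtv\bigl((L_1,\dots,L_j),(\Pi_1,\dots,\Pi_j)\bigr)\to0.
\]
\item[\textup{(ii)}] If $(t-1)(N/\kappa^2)^{1/3}\to\chi\in\mathbb R$, then
\[
(\kappa/N^2)^{1/3}(L_1,\dots,L_j)\Rightarrow(\gamma_1(\chi),\dots,\gamma_j(\chi)).
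\]
\item[\textup{(iii)}] If $t>1$ and $\eps^3m\to\infty$, then
\[
\dtv\bigl((L_2,\dots,L_{j+1}),(\Pi_1,\dots,\Pi_j)\bigr)\to0
\qquad\text{and}\qquad
\frac{L_1-N\rho}{\sigma\sqrt N}\Rightarrow\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

Every sequence with $m\to\infty$ and $m=O(m_c)$ has a subsequence of one of these three types. Part (i) includes fixed $\eps$, and also $m=o(m_c)$. Near the critical point the Poisson law takes a simpler form. Let
\begin{equation}\label{eq:Psi}
\Psi=\Psi(t)=-\log t+(\alpha+2)\log\frac{1+\beta t}{1+\beta}=\int_1^t\frac{s-1}{s(1+\beta s)}\,ds
\end{equation}
and
\[
b=\log(\eps^3N)-\tfrac52\log\log(\eps^3N)-\log\bigl(4\sqrt\pi\,\kappa^2\bigr).
\]

\begin{corollary}\label{cor:gumbel}
Let $\alpha=\alpha(n)>0$ be arbitrary, $\eps\to0$ and $\eps^3N\to\infty$. Write $L=L_1$ if $t<1$ and $L=L_2$ if $t>1$. Then $\PP(\Psi L-b\le y)\to\exp(-e^{-y})$ for every $y\in\mathbb R$. In particular,
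\begin{equation}\label{eq:lln}
L=(1+o_p(1))\,2\kappa\,\eps^{-2}\log(\eps^3N).
\end{equation}
\end{corollary}

If $\alpha$ is bounded away from zero, then $N\asymp n$, and \eqref{eq:lln} gives both Theorem~\ref{thm:chen} and the proposed formula for $L_2$. In general $n$ has to be replaced by $N$. For instance, when $\alpha=n^{-1/2}$ and $\eps\sim n^{-1/12}$, the formula in Theorem~\ref{thm:chen} is too large by a factor of $3$. The condition $\eps^3N\to\infty$ cannot be weakened, since in case (ii) the component sizes are not concentrated.

Our last result follows the largest subcritical component through time. Let $\zeta_1>\zeta_2>\cdots$ be a Poisson process on $\mathbb R$ with intensity $e^{-y}dy$. Independently, let $S_1,S_2,\dots$ be independent subordinators with $\E e^{-zS_i(s)}=e^{-2s\sqrt z}$.

\begin{theorem}\label{thm:dynamic}
Let $\alpha=\alpha(n)>0$ satisfy $N\to\infty$.
\begin{enumerate}
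\item[\textup{(i)}] Let $\omega\to\infty$ and $\eta\to0$. With the maximum taken over all $m<m_c$ such that $\omega N^{-1/3}\le\eps\le\eta$,
\[
\max_m\left|\frac{L_1(m)}{2\kappa\,\eps^{-2}\log(\eps^3N)}-1\right|\xrightarrow{p}0.
\]
\item[\textup{(ii)}] Let $t<1$, $\eps\to0$ and $\eps^3N\to\infty$, and put $m(s)=m-\lfloor s\eps m/\log(\eps^3N)\rfloor$. With $\Psi$ and $b$ evaluated at $m$, we have, in finite dimensional distributions,
\[
\bigl(\Psi L_1(m(s))-b+2s\bigr)_{s\ge0}\Rightarrow\Bigl(\max_{i\ge1}\bigl\{\zeta_i+2s-S_i(s)\bigr\}\Bigr)_{s\ge0}.
\]
\end{enumerate}
\end{theorem}

Since $\E e^{2s-S_i(s)}=1$, the limit in (ii) is a stationary max-stable process of L\'evy--Brown--Resnick type \cite{Stoev,EK}.

The proofs in \cite{JW,Chen} condition on the degrees and then use theorems on the configuration model. When $\alpha$ is bounded below, that route should also give the multigraph form of Theorem~\ref{thm:main}(ii), through \cite{DHLS}. We instead explore the underlying P\'olya urn directly. This produces a Markov chain whose estimates are uniform in $\beta\in(0,1)$. We analyse it by the martingale methods that Aldous \cite{Aldous} and Bollob\'as and Riordan \cite{BR} used for $G(n,p)$. The Poisson law comes from counting trees, as in \cite{ER,Bollobas}; here we extend the first and second moment estimates of \cite{Chen} to all moments and all $\alpha$. To reach $L_2$, we stop the exploration when the giant is complete. What remains is exactly a subcritical copy of the model, a fact that Chen proved for the removal of a tree component. Finally, the transfer inequality of \cite{Pittel,JW} loses a constant factor and so does not preserve limit laws. We refine their comparison of likelihoods to a total variation statement, in the spirit of the equivalences in \cite{Janson10}.

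Section~2 sets up the urn and the exploration and records some elementary estimates. Section~3 proves the results for the multigraph and then transfers them to the simple graph.

\section{Preliminaries}

\subsection{Model and notation}

Write $a^{\overline r}$ and $(a)_r$ for rising and falling factorials, and set
\[
\theta=\alpha n=N/\beta,\qquad x=\eps^3m,\qquad K=\lfloor\eps^{-2}x^{1/3}\rfloor.
\]
Note that $N=(1-\beta)n\le\min(n,\theta)$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on an upper bound for $t$ and on quantities declared fixed. They never depend on $\alpha$. We abbreviate ``with probability tending to one'' to whp.

A \emph{P\'olya sequence} on $[n]$ is a random sequence $W_1,W_2,\dots$ with
\begin{equation}\label{eq:polya}
\PP(W_1=v_1,\dots,W_l=v_l)=\frac1{\theta^{\overline l}}\prod_{v\in[n]}\alpha^{\overline{d_v}},\qquad d_v=\#\{i\le l:v_i=v\}.
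\end{equation}
The multigraph $G^{\alpha,*}_{n,m}$ has edges $e_i=W_{2i-1}W_{2i}$ for $i\le m$; see \cite{Pittel,JW}. Given the past, its next edge joins distinct vertices $u,v$ with probability proportional to $(d_u+\alpha)(d_v+\alpha)$. A step of the simple process is therefore a step of the multigraph process conditioned to create no loop or repeated edge.

We use two standard consequences of \eqref{eq:polya}. First, the $W_i$ are conditionally i.i.d.\ given a $\mathrm{Dirichlet}(\alpha,\dots,\alpha)$ probability vector $p=(p_v)$, and in particular they are exchangeable; see \cite[Example~7.9]{Janson18}. Second, there is a \emph{restriction property}: given the positions and values of the entries that lie in a set $V\subset[n]$, the other entries form a P\'olya sequence on $[n]\setminus V$.

We explore $G^{\alpha,*}_{n,m}$ as follows. Call the indices $1,\dots,2m$ half-edges. Initially all are unrevealed. An unrevealed half-edge is \emph{active} if the other half of its edge is revealed. At step $i\ge1$, select the first active half-edge or, if there is none, the first unrevealed one. Reveal its vertex and all half-edges at that vertex. The exploration ends when no unrevealed half-edge remains.

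Let $\F_i$ be the history up to step $i$. After step $i$, let $R_i$ count the unrevealed half-edges, let $U_i$ count the edges with both halves unrevealed, and let $A_i=R_i-2U_i$ count the active half-edges. We call $i\ge0$ a \emph{break} if $A_i=0$. The gaps between consecutive breaks are the sizes of the components that contain an edge. Put
\[
I_i=\mathbf 1_{\{A_{i-1}=0\}},\qquad X_i=R_{i-1}-1-R_i,\qquad N_i=N-(1-\beta)i.
\]

\subsection{Basic facts}

\begin{lemma}\label{lem:step}
Let $i<n$, and condition on $\F_{i-1}$ with $R_{i-1}>0$. There is a variable $\xi\sim\mathrm{Beta}(\alpha+1,(n-i)\alpha)$ such that, given $\xi$, each unrevealed half-edge other than the selected one is revealed at step $i$ independently with probability $\xi$. Moreover,
\begin{equation}\label{eq:xi}
\E\xi^r=\prod_{l=0}^{r-1}\frac{1+l\beta}{N_i+1+l\beta},\qquad \E[(X_i)_r\mid\F_{i-1}]=(R_{i-1}-1)_r\,\E\xi^r.
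\end{equation}
If a stopping time $\tau$ is a break, then, given $\F_\tau$, the unexplored graph is a copy of $G^{\alpha,*}_{n-\tau,U_\tau}$. Its parameters $N$ and $t$ are $N_\tau$ and $R_\tau/N_\tau$.
\end{lemma}

\begin{proof}
By restriction, the unrevealed entries always form a P\'olya sequence on the unexplored vertices. This gives the last assertion. Conditioning the selected entry to equal $v$ raises the Dirichlet parameter of $v$ to $\alpha+1$ and leaves the other $n-i$ parameters equal to $\alpha$. Take $\xi$ to be the coordinate of $v$. Then \eqref{eq:xi} follows from the beta and binomial moment formulas, since $N_i=\beta\alpha(n-i)$.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $\Sigma_r=\sum_vp_v^r$. Then $\E(N\Sigma_2-1)^2\le8/N$ and $\E\Sigma_3\le2/N^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:polya}, $\E\Sigma_r=n\alpha^{\overline r}/\theta^{\overline r}$. Thus $\E\Sigma_2=1/(N+\beta)$ and $\E\Sigma_3\le2/N^2$. It remains to note that
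\[
\E\Sigma_2^2=\frac{n\alpha^{\overline4}+n(n-1)(\alpha^{\overline2})^2}{\theta^{\overline4}}\le\frac6{N^3}+\frac1{N^2}.\qedhere
\]
\end{proof}

Give a forest $F$ the weight $\w(F)=\prod_v\alpha^{\overline{d_v(F)}}$.

\begin{lemma}\label{lem:cayley}
Let $F$ be a forest on $[k]$ with $r+1\ge2$ trees, of sizes $k_0,\dots,k_r$. Summing over the trees $\mathsf T$ on $[k]$ that contain $F$,
\[
\sum_{\mathsf T\supseteq F}\w(\mathsf T)=\w(F)\,\bigl((\alpha+2)k-r-1\bigr)^{\overline{r-1}}\prod_{i=0}^r\bigl((\alpha+2)k_i-2\bigr).
\]
In particular, the trees on $[k]$, $k\ge2$, have total weight $\alpha^k(k/\beta)^{\overline{k-2}}$.
\end{lemma}

\begin{proof}
The sum of $\alpha+d_v$ over the $i$th tree is $w_i=(\alpha+2)k_i-2$. Attaching $D_i$ distinguishable edge ends to this tree in all possible ways therefore multiplies the weight by $w_i^{\overline{D_i}}=w_i(w_i+1)^{\overline{D_i-1}}$. By Pr\"ufer's formula, there are $\binom{r-1}{D_0-1,\dots,D_r-1}$ trees on $\{0,\dots,r\}$ with degrees $D_i$. Now sum over $(D_i)$, using the multinomial theorem for rising factorials.
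\end{proof}

By \eqref{eq:Psi}, we have $\Psi\ge c\eps^2$ and $\Psi+\log t=O(1)$. Also $\Psi\asymp\eps^2$ if $t$ is bounded away from zero, and $\Psi\sim\eps^2/(2\kappa)$ if $\eps\to0$.

\begin{lemma}\label{lem:lambda}
Uniformly in $k\ge2$,
\begin{equation}\label{eq:lambda-asymp}
\lambda_k=\frac{N(1+\beta t)^2}{t\sqrt{2\pi}\,\kappa^{5/2}}\,k^{-5/2}e^{-k\Psi+O(1/k)}\asymp mk^{-5/2}e^{-(k-2)\Psi}.
\end{equation}
If $x\to\infty$, then $\sum_{k>K}\lambda_k\to0$. If in addition $t$ is bounded away from zero, then $\sum_{D\eps^{-2}\le k\le K}\lambda_k\to\infty$ for every fixed $D$. Hence, in that case, $\eps^2\Pi_j\xrightarrow{p}\infty$ for every fixed $j$.
\end{lemma}

\begin{proof}
Since $\int_0^1\log(1+\beta y)\,dy=(\alpha+2)\log\kappa-1$, the trapezoidal rule gives
\[
\prod_{i=0}^{k-3}(k+i\beta)=k^{k-2}\kappa^{(\alpha+2)k-5/2}e^{-k+O(1/k)}.
\]
Stirling's formula now yields \eqref{eq:lambda-asymp}. The sum over $k>K$ is $O(x^{1/2}e^{-cx^{1/3}})$. For $t$ bounded below and $D$ large and fixed, the terms with $D\eps^{-2}\le k\le2D\eps^{-2}$ have a sum of order $x$.
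\end{proof}

We also use Doob's $L^2$ inequality and the martingale central limit theorem, in its ordinary and functional forms \cite{HH}. Our martingale increments have bounded conditional fourth moments, so the Lindeberg condition is automatic and only the conditional variances need to be checked.

\section{Main Results and Proofs}

\begin{theorem}\label{thm:multi}
Theorem~\ref{thm:main}, Corollary~\ref{cor:gumbel} and Theorem~\ref{thm:dynamic} hold for the multigraph process $(G^{\alpha,*}_{n,m})_{m\ge0}$.
\end{theorem}

We prove Theorem~\ref{thm:multi} in Sections~\ref{sec:upper}--\ref{sec:dynamic}, where all component sizes refer to the multigraph. Section~\ref{sec:transfer} deduces the statements for the simple graph.

\subsection{The upper bound}\label{sec:upper}

We begin with a tail bound that has the exact exponential rate.

\begin{lemma}\label{lem:tail}
Let $1\le k<N$ be an integer, and let $\bar t\in[\frac12,1)$ satisfy $2m/(N-k)\le\bar t$. Then
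\[
\PP(L_1>k)\le\frac{6m(1-\bar t)}{k\,(e^{k\Psi(\bar t)}-1)}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first positive break, which is the size of the component containing $e_1$. Set $\widehat A_i=2+\sum_{l\le i}(X_l-1)$. Each step removes an active half-edge and creates at most $X_l$ new ones, if we count both halves of $e_1$ as initially active. Hence
\begin{equation}\label{eq:dominate}
0\le A_i\le\widehat A_i\qquad(i\le\tau).
\end{equation}
Put $z=(1+\beta\bar t)/(\kappa\bar t)$, so that $1<z<1/\bar t$. For $i\le k$, \eqref{eq:xi} bounds the $r$th conditional factorial moment of $X_i$ by $\bar t^{\,r}\prod_{l<r}(1+l\beta)$. Therefore
\[
\E[z^{X_i-1}\mid\F_{i-1}]\le z^{-1}\bigl(1-\beta\bar t(z-1)\bigr)^{-1/\beta}=e^{-\Psi(\bar t)}.
\]
Stopping the supermartingale $z^{\widehat A_i}e^{i\Psi(\bar t)}$ at $\tau\wedge k$ gives $\E e^{(\tau\wedge k)\Psi(\bar t)}\le z^2$. Consequently
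\[
\PP(\tau\ge k)\le\frac{z^2-1}{e^{k\Psi(\bar t)}-1}\le\frac{6(1-\bar t)}{e^{k\Psi(\bar t)}-1}.
\]
If $L_1>k$, then at least $k$ edges lie in components of size greater than $k$. Exchangeability of the edges and Markov's inequality complete the proof.
\end{proof}

\begin{lemma}\label{lem:cycles}
Suppose that $t<1$ and $x\to\infty$. Then $L_1\le K$ whp, and the components that are not trees contain $O_p(t\eps^{-2})$ vertices in total.
\end{lemma}

\begin{proof}
Since $K/N=o(\eps)$, Lemma~\ref{lem:tail} applies with $\bar t=1-\eps/2$. It gives $\PP(L_1>K)=O(x^{2/3}e^{-cx^{1/3}})$.

Regard loops and double edges as cycles. A vertex in a component with a cycle either lies on a cycle, of some length $l\ge1$, or is the far end of a path of length $l'\ge1$ attached to such a cycle. Put $\mu=2m\Sigma_2$. Given $p$, the expected numbers of these two configurations are at most $\mu^l$ and $(2m)^2\Sigma_3\,\mu^{l+l'-2}$. Indeed, there are at most $2m$ choices for the index and orientation of each edge, and summing over a vertex of degree $r$ in the configuration gives a factor $\Sigma_r$. When $\mu<1$, the conditional mean of the number of vertices in question is thus at most
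\[
\frac\mu{1-\mu}+\frac{(2m)^2\Sigma_3}{(1-\mu)^2}.
\]
By Lemma~\ref{lem:dirichlet} and $N^{-1/2}=o(\eps)$, whp $\mu\le\min(2t,1-\eps/2)$. The same lemma gives $(2m)^2\Sigma_3=O_p(t^2)$.
\end{proof}

\subsection{Tree moments and the subcritical law}

\begin{proposition}\label{prop:moments}
Suppose that $t<1$ and $x\to\infty$, and fix $r\ge1$. Uniformly for $2\le k_1,\dots,k_r\le K$, the expected number of ordered $r$-tuples of distinct tree components with sizes $k_1,\dots,k_r$ is
\[
\bigl(1+O(x^{-1/3})\bigr)\,\lambda_{k_1}\cdots\lambda_{k_r}.
\]
\end{proposition}

\begin{proof}
Let $k=\sum_ik_i$ and $\bar k=k-r$, and note that $k=o(m)$. Choose the vertex sets, the trees on them, and the indices and orientations of their $\bar k$ edges. All other entries of the sequence must avoid the $k$ chosen vertices. By \eqref{eq:polya} and Lemma~\ref{lem:cayley}, the expectation equals
\[
(n)_k\,(m)_{\bar k}\,2^{\bar k}\,\frac{(\theta-\alpha k)^{\overline{2m-2\bar k}}}{\theta^{\overline{2m}}}\prod_{i=1}^r\frac{\alpha^{k_i}(k_i/\beta)^{\overline{k_i-2}}}{k_i!}.
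\]
Since $\theta+2m=\theta(1+\beta t)$, definition \eqref{eq:lambda} can be written as
\[
\lambda_l=\frac{n^l(2m)^{l-1}}{(\theta+2m)^{2l-2}(1+\beta t)^{\alpha l}}\cdot\frac{\alpha^l(l/\beta)^{\overline{l-2}}}{l!}.
\]
The ratio of the expectation to $\prod_i\lambda_{k_i}$ is therefore
\[
\Xi=\frac{(n)_k}{n^k}\cdot\frac{(m)_{\bar k}}{m^{\bar k}}\cdot\prod_{i=1}^{2\bar k}\Bigl(1-\frac i{\theta+2m}\Bigr)^{-1}\cdot\Biggl[(1+\beta t)^{\alpha k}\prod_{i=0}^{2m-2\bar k-1}\Bigl(1-\frac{\alpha k}{\theta+i}\Bigr)\Biggr].
\]
We expand $\log\Xi$ up to an error $O(k/m+k^3/m^2)$, using $2m\le\min(n,\theta)$. The first three factors contribute
\[
-\frac{(1-\beta)k^2}{2N},\qquad-\frac{k^2}{tN},\qquad\frac{2\beta k^2}{(1+\beta t)N}.
\]
In the last factor $\alpha k/(\theta+i)\le k/n$, so the terms of order three and higher in its logarithm total $O(mk^3/n^3)$. For the first two orders, comparison with integrals gives
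\begin{align*}
\sum_{i=0}^{2m-2\bar k-1}\frac{\alpha k}{\theta+i}&=\alpha k\log(1+\beta t)-\frac{2(1-\beta)k^2}{(1+\beta t)N}+O\Bigl(\frac kn+\frac{k^3}{n\theta}\Bigr),\\
\frac12\sum_{i=0}^{2m-2\bar k-1}\frac{\alpha^2k^2}{(\theta+i)^2}&=\frac{(1-\beta)^2tk^2}{2(1+\beta t)N}+O\Bigl(\frac{k^3}{n^2}\Bigr).
\end{align*}
The total coefficient of $k^2/N$ in $\log\Xi$ is thus
\[
-\frac{1-\beta}2-\frac1t+\frac2{1+\beta t}-\frac{(1-\beta)^2t}{2(1+\beta t)}=-\frac{(1-t)\bigl(2-(1-\beta)t\bigr)}{2t(1+\beta t)}.
\]
As $tN=2m$ and $k\le rK$, we obtain $\log\Xi=O(\eps k^2/m+k/m+k^3/m^2)=O(x^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} for the multigraph]
We may pass to a subsequence on which $t$ converges. Let $C_k$ count the tree components of size $k$, let $Z_k$ count the Poisson points at $k$, and put $\Lambda_k=\sum_{k\le l\le K}\lambda_l$. Fix $D>2j$, and let $k_0$ be the least integer $k\ge2$ with $\Lambda_k\le D$. Since $\lambda_2\asymp m\to\infty$, eventually $3\le k_0\le K+1$.

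We first compare $\mathbf C=(C_k)_{k_0\le k\le K}$ with $\mathbf Z=(Z_k)_{k_0\le k\le K}$. Write $|\cdot|$ for the sum of the coordinates. For a vector $\mathbf c$ of nonnegative integers with $|\mathbf c|=r$,
\[
\mathbf 1_{\{\mathbf C=\mathbf c\}}=\sum_{l\ge0}(-1)^l\binom{|\mathbf C|-r}{l}\prod_k\binom{C_k}{c_k},
\]
and the partial sums are alternately upper and lower bounds. For fixed $r$ and $l$, Proposition~\ref{prop:moments} shows that the $l$th term has mean
\[
(1+o(1))\frac{(-\Lambda_{k_0})^l}{l!}\prod_k\frac{\lambda_k^{c_k}}{c_k!},
\]
uniformly in $\mathbf c$. Since $\Lambda_{k_0}\le D$, it follows that $\PP(\mathbf C=\mathbf c)=(1+o(1))\PP(\mathbf Z=\mathbf c)$ uniformly over $\mathbf c$ with bounded $|\mathbf c|$. As $|\mathbf Z|$ is tight, $\dtv(\mathbf C,\mathbf Z)\to0$.

Next, $\Lambda_{k_0-1}>D$. By Proposition~\ref{prop:moments} with $r=1,2$ and Chebyshev's inequality, there are at least $j$ trees with sizes in $[k_0-1,K]$, except with probability at most $4/D+o(1)$. The same holds for the Poisson points.

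By Lemmas~\ref{lem:lambda} and~\ref{lem:cycles}, whp no component size and no Poisson point exceeds $K$. Moreover, whp every component of size at least $k_0-1$ is a tree. Indeed, if $t\to0$, then Lemma~\ref{lem:cycles} shows that whp there is no cycle. Otherwise Lemma~\ref{lem:lambda} gives $\eps^2k_0\to\infty$, and Lemma~\ref{lem:cycles} applies again.

On these events, $(L_1,\dots,L_j)$ is obtained by listing the sizes recorded in $\mathbf C$ in decreasing order and continuing with copies of $k_0-1$. The same rule produces $(\Pi_1,\dots,\Pi_j)$ from $\mathbf Z$. The total variation distance is therefore at most $8/D+o(1)$, and $D$ is arbitrary. The argument also shows that the $j$ largest components are whp trees.
\end{proof}

\subsection{The exploration walk}\label{sec:walk}

In this subsection $\frac12\le t=O(1)$ and $N\to\infty$. Define
\[
u(y)=\bigl(1-(1-\beta)y\bigr)^{1/(1-\beta)},\qquad u_i=u(i/N),\qquad f(y)=\frac{h(u(y))}{u(y)}-t.
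\]
Then $u'=-u^\beta$, $N_i=Nu_i^{1-\beta}$ and $h(u(y))=t-\int_0^ydz/u(z)$. We can also write
\begin{equation}\label{eq:fg}
f=\frac{1-u}u\bigl(t-g(u)\bigr),\qquad g(u)=\frac{u^{-\beta}-1}{\beta(1-u)}=\int_0^1\bigl(1-z(1-u)\bigr)^{-1-\beta}dz.
\end{equation}
Here $g(1)=1$, $g'(1)=-\kappa/2$, $g'\le-\frac12$ and $g(u)\ge\log(1/u)$. When $u$ is bounded away from zero, the derivatives of all these functions are bounded uniformly in $\beta$.

For the variable $\xi$ in Lemma~\ref{lem:step}, put
\[
a_i=\E(1-\xi)=\frac{N_i}{N_i+1},\qquad a_i'=\E(1-\xi)^2=a_i\,\frac{N_i+\beta}{N_i+1+\beta}.
\]
Let $P_i=\prod_{l\le i}a_l$ and $Q_i=\prod_{l\le i}a'_l$, and define
\[
H_i=\sum_{l\le i}\frac{2I_l}{Q_{l-1}},\qquad Y_i=\frac{A_i}{Q_i}-H_i.
\]
Let $M',M''$ be the martingales started at zero with increments
\[
\frac{R_i-\E[R_i\mid\F_{i-1}]}{P_i}\qquad\text{and}\qquad\frac{U_i-\E[U_i\mid\F_{i-1}]}{Q_i}.
\]
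They stay constant once the exploration has ended. Write $\overline M_i=\max_{l\le i}(|M'_l|+|M''_l|)$.

\begin{lemma}\label{lem:walk}
Let $1\le J<n$ be such that $u_J$ and $h(u_J)$ are bounded below by a positive constant. Up to time $J$, the increments of $M',M''$ have bounded conditional fourth moments, and $\E\overline M_i^{\,2}\le Ci$. Whp the exploration lasts more than $J$ steps, and then the following hold for all $i\le J$.
\begin{enumerate}
\item[\textup{(a)}] We have $P_i/Q_i=1/u_i+O(1/N)$ and
\begin{align*}
R_i&=Nu_ih(u_i)+O(1+\overline M_i),\qquad 2U_i=Ntu_i^2+O(1+H_i+\overline M_i),\\
Y_i&=Nf(i/N)+(P_i/Q_i)M'_i-2M''_i+O(i/N).
\end{align*}
\item[\textup{(b)}] If $i$ is a break, then $Y_i=-H_i=\min_{l\le i}Y_l$. If $l$ is the last break before $i$, then $Y_i\ge-H_i\ge Y_l-C$.
\item[\textup{(c)}] Let $a$ be bounded. When $H_i+\overline M_i=o(N)$, the $i$th increment of $aM'-2M''$ has conditional variance $v_a(u_i)+o(1)$, where
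\[
v_a(u)=u^{\beta-2}\Bigl[a^2\bigl(h(u)-tu\bigr)+\frac{t(2-au)^2}u+\beta u^\beta\bigl(ah(u)-2t\bigr)^2\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives $J=O(N)$ and $N_i\asymp N$ for $i\le J$. Each of $\log a_i$, $\frac12\log a_i'$ and $\log(u_i/u_{i-1})$ equals $-1/N_i+O(N^{-2})$. Therefore
\[
P_i=u_i\bigl(1+O(i/N^2)\bigr),\quad Q_i=u_i^2\bigl(1+O(i/N^2)\bigr),\quad 2m-\sum_{l\le i}\frac1{P_{l-1}}=Nh(u_i)+O(i/N).
\]
By \eqref{eq:xi}, each conditional moment of $X_i$ is bounded. Since $0\le U_{i-1}-I_i-U_i\le X_i$, the fourth moment bounds follow, and Doob's inequality bounds $\overline M_i$.

While the exploration runs, Lemma~\ref{lem:step} gives
\[
\E[R_i\mid\F_{i-1}]=a_i(R_{i-1}-1),\qquad\E[U_i\mid\F_{i-1}]=a'_i(U_{i-1}-I_i).
\]
Hence
\[
\frac{R_i}{P_i}=2m-\sum_{l\le i}\frac1{P_{l-1}}+M'_i,\qquad\frac{2U_i}{Q_i}=2m-H_i+2M''_i.
\]
These identities prove (a). They also show that the exploration can end by time $J$ only if $\overline M_J\ge cN$, which has probability $O(1/N)$.

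For (b), note that $Y_i\ge-H_i$, with equality exactly at breaks. The sequence $H$ is nondecreasing, and it changes only in the step after a break, by $O(1)$.

For (c), put $\mu=(R_{i-1}-1)/N_i$ and $\nu=2(U_{i-1}-I_i)/N_i$. Let $\widetilde X_i$ count those of the $X_i$ half-edges that belong to the $U_{i-1}-I_i$ edges still untouched after the selection. It differs from $U_{i-1}-I_i-U_i$ by the number of these edges that become loops, and that number has conditional second moment $O(1/N)$. Given $\xi$, the variables $\widetilde X_i$ and $X_i-\widetilde X_i$ are independent binomials. Also $\Var\xi=\beta N_i^{-2}+O(N^{-3})$. Thus, for bounded $z_1,z_2$,
\[
\Var(z_1R_i-z_2U_i\mid\F_{i-1})=z_1^2(\mu-\nu)+(z_1-z_2)^2\nu+\beta(z_1\mu-z_2\nu)^2+O(N^{-1/2}).
\]
Take $z_1=a/P_i$ and $z_2=2/Q_i$. By (a), $\mu=u_i^\beta h(u_i)+o(1)$ and $\nu=tu_i^{1+\beta}+o(1)$, which gives (c).
\end{proof}

\subsection{The critical window}

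\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} for the multigraph]
Put $\ell=(N^2/\kappa)^{1/3}$, and apply Lemma~\ref{lem:walk} with $J$ any fixed multiple of $\ell$. By \eqref{eq:fg},
\[
f(y)=(t-1)y-\tfrac12\kappa y^2+O(\eps y^2+y^3).
\]
Parts (a) and (b) give $H_J+\overline M_J=O_p(N^{1/3})$. By (c), the increments of $M'-2M''$ have conditional variance $\kappa+o_p(1)$, uniformly up to time $J$. The functional martingale central limit theorem yields
\[
(\kappa N)^{-1/3}Y_{\lfloor z\ell\rfloor}\Rightarrow B(z)+\chi z-z^2/2,
\]
locally uniformly in $z$. By Skorokhod's representation, we may suppose that the convergence is almost sure.

Almost surely, the excursion intervals of the limit are bounded, and their complement has measure zero. Moreover, the running minimum strictly decreases across every interval that adjoins an excursion interval on either side. The last two properties hold for Brownian motion and carry over by Girsanov's theorem.

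By Lemma~\ref{lem:walk}(b), a compact subinterval of an open excursion interval eventually contains no rescaled break. By the same statement, an interval across which the running minimum strictly decreases eventually contains one. So every excursion interval is a limit of rescaled intervals between consecutive breaks.

Fix $z_0>0$, and let $\tau$ be the first break after $z_0\ell$. Almost surely $z_0$ lies inside an excursion, and $\tau/\ell$ converges to its right endpoint. Finitely many excursions cover all but an arbitrarily small part of the time up to that endpoint. Hence the ordered sizes of the components explored by time $\tau$, divided by $\ell$, converge to the ordered lengths of the excursions that start before $z_0$.

It remains to bound the later components. Since $h(u(y))\le t-y$, Lemma~\ref{lem:walk}(a) gives
\[
R_\tau/N_\tau\le t-z_0\ell/N+O_p(N^{-2/3}).
\]
Fix $\delta\in(0,1)$ and let $z_0$ be large. By Lemma~\ref{lem:step}, we may whp apply Lemma~\ref{lem:tail} to the unexplored graph with $k=\lfloor\delta\ell\rfloor$ and $\bar t=1-z_0N^{-1/3}/2$. The probability that this graph has a component larger than $\delta\ell$ is at most
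\[
\frac{Cz_0}{\delta\,(e^{c\delta z_0^2}-1)}+o(1).
\]
Let $z_0\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The supercritical regime}\label{sec:super}

Assume now that $t>1$ and $x\to\infty$. The equation for $q$ reads $g(q)=t$. The properties listed after \eqref{eq:fg} show that it has a unique solution, that $q\ge e^{-t}$, and that $1-q\asymp\eps$. We have $u(\rho)=q$, so $\rho\asymp\eps$. They also give, whenever $u(y)\ge q/2$,
\begin{equation}\label{eq:fshape}
f(y)\asymp y(\rho-y),\qquad -f'(\rho)=\frac{1-t_*}{q^2}\asymp\eps.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)} for the multigraph]
Put $\ell=\sqrt{N/\eps}$ and $\ell'=x^{1/4}\ell$. Since $\eps N/\ell=\eps^2\ell\asymp x^{1/2}$,
\[
\ell'=o(\eps N),\qquad\sqrt{\ell'}=o(\eps\ell),\qquad1/\eps=o(\eps\ell).
\]
Let $J=\lceil N\rho+\ell'\rceil$. Then $u_J=q-o(1)$ and $h(u_J)=tq-o(1)$, so Lemma~\ref{lem:walk} applies, and $\overline M_J=O_p(\eps\ell)$. Let $\tau_0$ be the last break not exceeding $N\rho/2$, and let $\tau_1$ be the first break after $N\rho/2$.

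\smallskip
\emph{Step 1: locating the giant.}
At a break $Y_i\le0$. By Lemma~\ref{lem:walk}(a) and \eqref{eq:fshape}, a break at $i\le N\rho/2$ forces $\overline M_i\ge c\eps i$. The probability that this happens for some $i\in[r,2r]$ is $O(1/(\eps^2r))$. Summing over dyadic $r$, we get
\begin{equation}\label{eq:tau0}
\tau_0=O_p(\eps^{-2}),\qquad H_{\tau_0+1}=O(1+\overline M_{\tau_0})=O_p(1/\eps)=o_p(\eps\ell).
\end{equation}
For $N\rho/2\le i\le N\rho-\ell'$ we have $Nf(i/N)\ge c\eps\ell'$, so whp this range contains no break. Similarly, whp $Y_J\le-c\eps\ell'<-H_{\tau_0+1}$. By Lemma~\ref{lem:walk}(b), this forces $\tau_1<J$. Thus whp $|\tau_1-N\rho|\le\ell'$, and $Y_{\tau_1}=-H_{\tau_0+1}=o_p(\eps\ell)$.

\smallskip
\emph{Step 2: the normal limit.}
Let $i_*=\lfloor N\rho\rfloor$. By Doob's inequality, $M'$ and $M''$ oscillate by $O_p(\sqrt{\ell'})=o_p(\eps\ell)$ within distance $\ell'$ of $N\rho$. On that range $f'(i/N)=(1+o(1))f'(\rho)$ and $P_i/Q_i=1/q+o(1)$. Evaluating Lemma~\ref{lem:walk}(a) at $\tau_1$ gives
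\[
(1+o_p(1))\,|f'(\rho)|\,(\tau_1-N\rho)=q^{-1}M'_{i_*}-2M''_{i_*}+o_p(\eps\ell).
\]
Since $f\ge0$ on $[0,\rho]$, parts (a) and (b) give $H_{i_*}=O(1+\overline M_J)=o_p(N)$. By (c), the conditional variances of the increments of $q^{-1}M'-2M''$ up to time $i_*$ add up to
\[
N\int_0^\rho v_{1/q}(u(y))\,dy+o_p(\eps N)=N\sigma^2f'(\rho)^2+o_p(\eps N).
\]
Here we substituted $dy=-u^{-\beta}du$ and used \eqref{eq:sigma} and \eqref{eq:fshape}. On $[q,1]$ we have $h(u)\ge tu$, so the three terms of $v_{1/q}$ are nonnegative and bounded. The middle one is bounded below for $u\le3q/2$. The integral is therefore of order $\eps$. The martingale central limit theorem and $\tau_0=o_p(\ell)$ now yield
\begin{equation}\label{eq:clt}
\frac{\tau_1-\tau_0-N\rho}{\sigma\sqrt N}\Rightarrow\mathcal N(0,1),\qquad\sigma\sqrt N\asymp\ell.
\end{equation}

\smallskip
\emph{Step 3: duality.}
By Lemma~\ref{lem:step}, given $\F_{\tau_1}$, the unexplored graph is a copy of the model with parameters $N'=N_{\tau_1}$ and $t'=R_{\tau_1}/N_{\tau_1}$. Put $N_*=Nq^{1-\beta}$. By \eqref{eq:clt} and Lemma~\ref{lem:walk}(a), both $N'/N_*-1$ and $t'-t_*$ are $O_p(\ell/N)=O_p(\eps x^{-1/2})$. So whp
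\begin{equation}\label{eq:good}
|N'/N_*-1|+|t'-t_*|\le\eps x^{-2/5}.
\end{equation}
Under \eqref{eq:good} we have $N'\asymp N$, $t'\asymp1$ and $1-t'\asymp\eps$. Part (i) holds along every sequence of such parameters, and hence uniformly over them. The $j$ largest unexplored component sizes are therefore within $o(1)$, in total variation, of the top $j$ points of a Poisson process with intensity $\lambda_k(N',t')$.

The equation $h(q)=tq$ is equivalent to $1+\beta t_*=q^\beta(1+\beta t)$. Substituting this in \eqref{eq:lambda}, we obtain the exact identity
\[
\frac{\lambda_k(N_*,t_*)}{\lambda_k(N,t)}=q^{(1-\beta)+(1+\beta)(k-1)+2\beta-(1+\beta)k}=1.
\]
Between $t_*$ and $t'$ we have $\partial_t\log\lambda_k=-k\Psi'+O(1)=O(1+k\eps)$. Hence \eqref{eq:good} implies
\[
\lambda_k(N',t')=\bigl(1+O(x^{-1/15})\bigr)\lambda_k(N,t)\qquad(2\le k\le K).
\]
By \eqref{eq:lambda-asymp}, both intensities have mass $o(1)$ above $K$. On $[2,K]$, realize the two Poisson processes as thinnings of a common one, with retention probabilities $1-o(1)$. Their top $j$ points then agree whp.

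Finally, the components explored by time $\tau_0$ have total size $O_p(\eps^{-2})$, which is whp less than $\Pi_j$ by Lemma~\ref{lem:lambda}. The component explored between $\tau_0$ and $\tau_1$ has size of order $\eps N\gg K$. So whp $L_1=\tau_1-\tau_0$, and $L_2,\dots,L_{j+1}$ are the $j$ largest sizes in the unexplored graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gumbel} for the multigraph]
Here $\Psi\sim\eps^2/(2\kappa)\to0$ and $b\sim\log(\eps^3N)\to\infty$. For fixed $y$, \eqref{eq:lambda-asymp} gives
\[
\sum_{k>(b+y)/\Psi}\lambda_k\sim\frac{N\Psi^{3/2}}{\sqrt{2\pi\kappa}}\,b^{-5/2}e^{-b-y}\sim\frac{\eps^3N}{4\sqrt\pi\,\kappa^2}\,b^{-5/2}e^{-b-y}\to e^{-y}.
\]
Consequently, for each fixed $j$,
\begin{equation}\label{eq:ppp}
(\Psi\Pi_i-b)_{i\le j}\Rightarrow(\zeta_i)_{i\le j}.
\end{equation}
The corollary follows from parts (i) and (iii) of Theorem~\ref{thm:main}.
\end{proof}

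\subsection{Evolution of the largest component}\label{sec:dynamic}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}\textup{(i)} for the multigraph]
Fix $\delta\in(0,\frac12)$ and write $k(m)=2\kappa\eps^{-2}\log(\eps^3N)$. Uniformly over $m<m_c$ with $\omega N^{-1/3}/4\le\eps\le4\eta$, we have $\Psi k(m)\sim\log x$.

Apply Lemma~\ref{lem:tail} with $k=\lfloor(1+\delta)k(m)\rfloor$ and $\bar t=2m/(N-k)=1-(1+o(1))\eps$. It gives $\PP(L_1>k)\le x^{-\delta+o(1)}$. By \eqref{eq:lambda-asymp}, the sum of $\lambda_l$ over $(1-\delta)k(m)\le l\le K$ is at least $x^{\delta-o(1)}$. By Proposition~\ref{prop:moments} and Chebyshev's inequality, a tree with size in this range exists except with probability $O(x^{-\delta/2}+x^{-1/3})$. Thus
\[
\PP\bigl(|L_1(m)/k(m)-1|>\delta\bigr)=O(x^{-\delta/2}).
\]
Use this at $m_i=\lfloor m_c(1-\eps_i)\rfloor$, for all $i\ge0$ with $\eps_i:=(1+\delta)^i\omega N^{-1/3}/3\le3\eta$. The error probabilities add up to $O(\omega^{-3\delta/2})$. Consecutive values of $k(m_i)$ differ by a factor of at most $(1+\delta)^2+o(1)$, and $L_1(m)$ is nondecreasing in $m$. Since $\delta$ is arbitrary, the claim follows.
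\end{proof}

For part (ii) we run the process backwards. By exchangeability, this deletes the edges in uniformly random order. Call a random tree on a given vertex set a \emph{$\w$-tree} if its law is proportional to $\w$.

\begin{lemma}\label{lem:cut}
Delete $r$ uniformly chosen edges from a $\w$-tree on $k$ vertices. Given their vertex sets, the pieces are independent $\w$-trees. If $r\to\infty$ and $r^2=o(k)$, then the size $k'$ of the largest piece satisfies $2\kappa(k-k')/r^2\Rightarrow S_1(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cayley}, a forest $F$ with tree sizes $k_0,\dots,k_r$ is obtained with probability proportional to $\w(F)\prod_i((\alpha+2)k_i-2)$. This proves the first assertion. Summing over forests, we see that the sizes, listed in random order, have law proportional to $\prod_i(k_i/\beta)^{\overline{k_i-1}}/k_i!$.

Let $T_0,T_1,\dots$ be independent copies of the total progeny of the critical Galton--Watson process with offspring generating function $\phi(z)=(1+\beta(1-z))^{-1/\beta}$. The Otter--Dwass formula \cite{Dwass} states that
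\[
\PP(T_0+\dots+T_r=k)=\frac{r+1}k\,\pi_k(k-r-1),\qquad\pi_k(i)=[z^i]\phi(z)^k=\frac{(k/\beta)^{\overline i}}{i!}\Bigl(\frac\beta\kappa\Bigr)^i\kappa^{-k/\beta}.
\]
Its case $r=0$ shows that the list of sizes has the law of $(T_0,\dots,T_r)$ conditioned on having sum $k$.

For $k-r-1\le i\le k$ we have
\[
\frac{\pi_k(i+1)}{\pi_k(i)}=\frac{k+i\beta}{(i+1)\kappa}=1+O(r/k).
\]
Also $\pi_k(k-2)=k(k-1)\lambda_k(1,1)$. Together with \eqref{eq:lambda-asymp}, these give
\[
\PP(T_0+\dots+T_r=k)\sim(r+1)\PP(T_0=k),\qquad\PP(T_0=k)\sim(2\pi\kappa)^{-1/2}k^{-3/2},
\]
uniformly in $\beta$.

The transform $\psi(s)=\E e^{-sT_0}$ solves $\psi=e^{-s}\phi(\psi)$, and $\phi(1-y)=1-y+\kappa y^2/2+O(y^3)$. Hence $1-\psi(s)\sim\sqrt{2s/\kappa}$ as $s\to0$, uniformly in $\beta$. It follows that
\begin{equation}\label{eq:stable}
2\kappa r^{-2}(T_1+\dots+T_r)\Rightarrow S_1(1).
\end{equation}
Now remove the largest entry from the list of sizes. Uniformly over $(k_1,\dots,k_r)$ with sum $O(r^2)$, the probability that this vector remains is
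\[
\frac{(r+1)\,\PP(T_0=k-\sum_{i=1}^rk_i)}{\PP(T_0+\dots+T_r=k)}\prod_{i=1}^r\PP(T_i=k_i)=(1+o(1))\prod_{i=1}^r\PP(T_i=k_i).
\]
By \eqref{eq:stable}, the remaining list is thus within $o(1)$ of $(T_1,\dots,T_r)$ in total variation. Its sum is $k-k'$, so \eqref{eq:stable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}\textup{(ii)} for the multigraph]
Fix $j$ and $0<s_1<\dots<s_d$. Whp the $j$ largest components at time $m$ are trees. By \eqref{eq:ppp}, their sizes are $(1+o_p(1))\Psi^{-1}\log(\eps^3N)$, and $(\Psi L_i-b)_{i\le j}\Rightarrow(\zeta_i)_{i\le j}$. Condition on the vertex sets of the components and on which components are trees. By \eqref{eq:polya}, the trees are then independent $\w$-trees.

Going back from $m$ to $m(s_1)$, each of the $j$ trees loses a hypergeometric number of edges. The mean of this number is $(1+o_p(1))2\kappa s_1/\eps\to\infty$, so the number itself is $(1+o_p(1))2\kappa s_1/\eps$. Given these numbers, the deletions are independent and uniform within each tree. Lemma~\ref{lem:cut} applies, since $\eps^{-2}=o_p(L_j)$. The numbers of vertices cut off from the largest pieces, multiplied by $\Psi$, therefore converge to independent copies of $s_1^2S_1(1)$, which has the law of $S_1(s_1)$. This limit does not depend on the initial sizes.

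The largest pieces are again independent $\w$-trees, of size $(1+o_p(1))\Psi^{-1}\log(\eps^3N)$. We may thus repeat the argument on each interval $[s_l,s_{l+1}]$. Under the map $k\mapsto\Psi k-b$, the sizes of the $j$ main pieces converge jointly to $(\zeta_i-S_i(s_l))_{i\le j,\,l\le d}$. The other pieces of these trees have size $O_p(1/\Psi)$, so their images tend to $-\infty$. Every remaining component has image at most $\Psi L_j(m)-b$, which converges in law to $\zeta_j$. Since $\zeta_j\to-\infty$ as $j\to\infty$, the result follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:multi}.

\subsection{Transfer to the simple graph}\label{sec:transfer}

Call $e_i$ \emph{redundant} if it is a loop or repeats an earlier edge. Let $\widetilde G_i$ be the simple graph formed by the first $i$ nonredundant edges of the multigraph process.

\begin{proposition}\label{prop:transfer}
If $N\to\infty$ and $\bar m=O(N)$, then
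\[
\dtv\bigl((G^\alpha_{n,i})_{i\le\bar m},(\widetilde G_i)_{i\le\bar m}\bigr)\to0.
\]
Hence there is a coupling in which, whp, $G^\alpha_{n,i}$ and $G^{\alpha,*}_{n,i+\Delta_i}$ have the same component sizes for all $i\le\bar m$, where $0\le\Delta_i\le\Delta_{\bar m}=O_p(1)$. If $\bar m=o(N)$, then $\Delta_{\bar m}=0$ whp.
\end{proposition}

\begin{proof}
Let $\mathcal S_i$ be the event that none of $e_1,\dots,e_i$ is redundant, and put
\[
r_i=\Sigma_2+2\sum_{l\le i}p_{W_{2l-1}}p_{W_{2l}},\qquad\bar r_i=\E[r_i\mid e_1,\dots,e_i].
\]
Given $p$ and $e_1,\dots,e_i$, the edge $e_{i+1}$ is redundant with probability at most $r_i$, with equality on $\mathcal S_i$. Define
\[
\mathcal D_i=\mathbf 1_{\mathcal S_i}\prod_{l<i}(1-\bar r_l)^{-1},\qquad\widetilde{\mathcal D}_i=\mathbf 1_{\mathcal S_i}\prod_{l<i}(1-r_l)^{-1}.
\]
If the law of $(p,e_1,\dots,e_{\bar m})$ is weighted by $\mathcal D_{\bar m}$, the edges follow the simple process. If it is weighted by $\widetilde{\mathcal D}_{\bar m}$, they have the law of the first $\bar m$ nonredundant edges, because the $e_i$ are i.i.d.\ given $p$. Both weights have mean one. It suffices to prove that their difference tends to zero in $L^1$.

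We have $\E[r_i\mid p]=\Sigma_2+2i\Sigma_2^2$ and $\Var(r_i\mid p)\le4i\Sigma_3^2$. By Lemma~\ref{lem:dirichlet}, uniformly for $i=O(N)$,
\begin{equation}\label{eq:hazard}
\E\Bigl|r_i-\frac1N-\frac{2i}{N^2}\Bigr|=O(N^{-3/2}).
\end{equation}
Jensen's inequality gives the same bound for $\bar r_i$. Put $\nu=\bar m/N+(\bar m/N)^2$. Summing these bounds shows that $\max_{l<\bar m}(r_l+\bar r_l)=o_p(1)$, and that both $\sum_{l<\bar m}r_l$ and $\sum_{l<\bar m}\bar r_l$ equal $\nu+o_p(1)$. So both weights equal $e^\nu\mathbf 1_{\mathcal S_{\bar m}}+o_p(1)$.

The sequence $\mathcal D_i$ is a martingale, and the product in its definition is predictable. Stop it just before that product would exceed $2e^\nu$. The stopped martingale is bounded, has mean one, and whp equals $\mathcal D_{\bar m}$ at time $\bar m$. Therefore $e^\nu\PP(\mathcal S_{\bar m})\to1$. For either weight $\mathcal D$, bounded convergence now gives
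\[
\E\bigl|e^\nu\mathbf 1_{\mathcal S_{\bar m}}-\mathcal D\bigr|=2\,\E\bigl(e^\nu\mathbf 1_{\mathcal S_{\bar m}}-\mathcal D\bigr)_++1-e^\nu\PP(\mathcal S_{\bar m})\to0.
\]
This proves the first claim.

Let $\Delta_i$ be the number of redundant edges before the $i$th nonredundant one. Redundant edges do not affect component sizes. By \eqref{eq:hazard}, the expected number of redundant edges among the first $l=O(N)$ edges is $O(l/N)$. Taking $l=\bar m+\lceil N\rceil$ and $l=\bar m$ gives the two claims about $\Delta_{\bar m}$.
\end{proof}

It remains to show that a bounded number of extra edges has no effect.

\begin{lemma}\label{lem:extra}
Assume one of the three cases of Theorem~\ref{thm:main}, with $t$ bounded away from zero. Let $\mathcal C$ be the component of $G^{\alpha,*}_{n,m}$ that contains $W_{2m+1}$. In cases \textup{(i)} and \textup{(ii)}, $|\mathcal C|=O_p(1)$. In case \textup{(iii)}, the same holds on the event that $\mathcal C$ is not the largest component.
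\end{lemma}

\begin{proof}
In cases (i) and (ii), pass to a subsequence on which $\beta\to\beta_0\in[0,1]$ and $t\to t_0\in(0,1]$. The set $\mathcal C$ lies in the component of $e_{m+1}$ in $G^{\alpha,*}_{n,m+1}$. By exchangeability, the size of that component has the law of the first positive break in the exploration of $G^{\alpha,*}_{n,m+1}$.

By \eqref{eq:xi}, any fixed number of the variables $X_1,X_2,\dots$ converge jointly to independent variables with generating function $(1+\beta_0t_0(1-z))^{-1/\beta_0}$, read as $e^{-t_0(1-z)}$ when $\beta_0=0$. This law is nondegenerate and has mean $t_0\le1$. So the limit of the walk $\widehat A$ in \eqref{eq:dominate} reaches zero almost surely, and the first positive break is tight.

In case (iii), use the notation of Section~\ref{sec:super}. Given $G^{\alpha,*}_{n,m}$, the vertex $W_{2m+1}$ is among the first $\tau_0$ explored vertices with probability
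\[
\frac{\alpha\tau_0+2m-R_{\tau_0}}{\theta+2m}=o_p(1),
\]
by \eqref{eq:tau0} and Lemma~\ref{lem:walk}(a). Now condition on $\F_{\tau_1}$ and on $W_{2m+1}$ being an unexplored vertex. By restriction, $W_{2m+1}$ is then the next term in the P\'olya sequence of the unexplored graph. By \eqref{eq:good}, case (i) applies to that graph whp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:gumbel} and Theorem~\ref{thm:dynamic}]
Use the coupling of Proposition~\ref{prop:transfer} with $\bar m=m$, and pass to a subsequence on which $t$ converges. If $t\to0$, then whp $\Delta_m=0$, and Theorem~\ref{thm:multi} applies directly.

Otherwise, fix $D$. By exchangeability, Lemma~\ref{lem:extra} applies to each of $W_{2m+1},\dots,W_{2m+2D}$. The next $D$ edges therefore only join components of size $O_p(1)$ to one another or, in case (iii), to the giant. By Theorem~\ref{thm:multi} and Lemma~\ref{lem:lambda}, $L_{j+1}(G^{\alpha,*}_{n,m})\xrightarrow{p}\infty$. Since $\Delta_m=O_p(1)$, the $j+1$ largest sizes in $G^\alpha_{n,m}$ and $G^{\alpha,*}_{n,m}$ agree whp, except that in case (iii) the giants may differ by $O_p(1)$. As $\sigma\sqrt N\to\infty$, Theorem~\ref{thm:main} and Corollary~\ref{cor:gumbel} follow.

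The same coupling works at the finitely many times $m(s_l)$, which gives Theorem~\ref{thm:dynamic}(ii). For Theorem~\ref{thm:dynamic}(i), take $\bar m=\lfloor m_c\rfloor$ and apply the multigraph result with $\omega/2$ in place of $\omega$. Shifting $m$ by $\Delta_m\le\Delta_{\bar m}=O_p(1)$ changes $\eps^{-2}\log(\eps^3N)$ by a factor $1+o_p(1)$, uniformly in the stated range.
\end{proof}

\section*{Further Work}

Our results assume $m=O(m_c)$. When $m/m_c\to\infty$, the number of redundant edges is unbounded, and Proposition~\ref{prop:transfer} no longer applies. For $\alpha\to0$ this already happens with $m$ of order $n$, and it would be interesting to know how far the two processes continue to have the same component structure.

Theorem~\ref{thm:dynamic} concerns the subcritical side only. Above the window, a large tree can grow and can also be absorbed by the giant. This suggests that $L_2$ converges to a L\'evy--Brown--Resnick process with killing, of the kind constructed in \cite{EK}. We have not proved this.

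\end{document}
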